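\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{\sl Definition}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\hdet}{hdet}
\DeclareMathOperator{\res}{res}
\newcommand{\id}{\mathrm{id}}
\newcommand{\uExt}{\underline{\Ext}}
\newcommand{\uHom}{\underline{\Hom}}
\newcommand{\uRHom}{\mathrm{R}\underline{\Hom}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sfu}{\mathsf{u}}
\newcommand{\sfw}{\mathsf{w}}
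\newcommand{\s}{\sigma}
\newcommand{\limone}{\varprojlim\nolimits^1}

\begin{document}

\title[The homological determinant of the Nakayama automorphism]{The Homological Determinant of the Nakayama Automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Nakayama automorphism $\nu$ of a countably generated Artin-Schelter Gorenstein algebra has homological determinant $1$. This settles the conjecture of Reyes, Rogalski, and Zhang for noetherian Gorenstein algebras, and that of Mori and Smith for arbitrary regular algebras. We also show that every such Gorenstein algebra is finitely presented. The identity $\hdet(\nu)=1$ needs no grading: it holds for every countably generated algebra $A$ that has a Nakayama automorphism. In the proof, the twisted superpotential of an $m$-Koszul algebra is replaced by a class $\sfu$ in the twisted Hochschild cohomology of $A\otimes A$. We show that $\sfu$ is symmetric up to a sign and a twist by $\nu$. The same class shows that every Nakayama automorphism acts trivially on Hochschild cohomology.
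\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an arbitrary field and $\otimes=\otimes_k$. Algebras are non-zero associative unital $k$-algebras, and are not graded unless we say so. A {\sf connected graded} algebra is one of the form $A=k\oplus A_1\oplus A_2\oplus\cdots$. For such an algebra we put $\fm=A_{\ge 1}$ and regard $k$ as the module $A/\fm$.

\subsection{}
Our subject is the identity $\hdet(\nu)=1$, which relates the homological determinant to the Nakayama automorphism.

\subsubsection{}
Let $A^e=A\otimes A^\circ$. Following \cite[Defn. 0.1]{RRZ}, we say that $A$ {\sf has a Nakayama automorphism} $\nu$, in dimension $d$, if there are isomorphisms of bimodules
\begin{equation}
\label{eq.nak}
\Ext^i_{A^e}(A,A^e)\;\cong\;\begin{cases} {}_\nu A_1 & \text{if $i=d$,}\\ 0 & \text{if $i\ne d$.}\end{cases}
\end{equation}
Here ${}_\nu A_1$ is $A$ with its left action twisted by $\nu$. Our $\nu$ is that of \cite{MS}, and is the inverse of the automorphism $\mu_A$ in \cite{RRZ,RRZ2}. If, in addition, $A$ has a finite resolution by finitely generated projective bimodules, then $A$ is {\sf twisted Calabi-Yau}. We do not assume this.

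\subsubsection{}
A connected graded algebra $A$ satisfies the {\sf Gorenstein condition} if there are integers $d$ and $\ell$ such that the graded Ext groups satisfy
\begin{equation}
\label{eq.gor}
\uExt^i_A(k,A)\;\cong\;\uExt^i_{A^\circ}(k,A)\;\cong\;\begin{cases} k(\ell) & \text{if $i=d$,}\\ 0 & \text{if $i\ne d$.}\end{cases}
\end{equation}
It is {\sf AS-Gorenstein} if it also has injective dimension $d$ on both sides, and {\sf AS-regular} if it also has global dimension $d$. J\o rgensen and Zhang \cite{JZ} attach a non-zero scalar $\hdet(\s)$ to each graded automorphism $\s$ of an AS-Gorenstein algebra. It is characterized by the fact that $\s$ acts on the line $\uExt^d_A(k,A)$ as $\hdet(\s)^{-1}$.

\subsubsection{}
Reyes, Rogalski, and Zhang proved that $\hdet(\nu)=1$ for noetherian Koszul AS-regular algebras, and conjectured it for all noetherian AS-Gorenstein algebras \cite[Thm. 6.3, Conj. 6.4]{RRZ}. They later proved it for those noetherian AS-Gorenstein algebras that admit a non-zero perfect complex with finite dimensional cohomology \cite[Thm. 5.3]{RRZ2}. This class includes the noetherian AS-regular algebras. Mori and Smith proved the identity for $m$-Koszul AS-regular algebras without a noetherian hypothesis, and conjectured it for all AS-regular algebras \cite[Thm. 4.11, Conj. 4.12]{MS}.

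Goodman and Kr\"ahmer \cite{GK} showed that $\nu$ fixes the fundamental class in the Hochschild homology of a twisted Calabi-Yau algebra. They work in characteristic zero and do not phrase their result in terms of $\hdet$, but the twisted Calabi-Yau case of our identity, and hence the regular case, can be extracted from their argument. That argument rests on Poincar\'e duality between Hochschild homology and cohomology. The main difficulty for Gorenstein algebras is that this duality is not available.

\subsection{Notation}
\label{ssect.notn}
The following notation is in force in \S\S\ref{sect.hdet} and \ref{sect.nak}.
\begin{enumerate}
\item $A$ is an algebra satisfying (\ref{eq.nak}), and $\Aut(A)$ is the group of all its $k$-algebra automorphisms.
\item $H^i(A,M)=\Ext^i_{A^e}(A,M)$ is Hochschild cohomology.
\item $U=H^d(A,A\otimes A)$. Cohomology is taken for the outer action $x\otimes y\mapsto ax\otimes yb$. The inner action $x\otimes y\mapsto xb\otimes ay$ induces the bimodule structure $u\mapsto aub$ on $U$.
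\item $e\in U$ corresponds to $1\in{}_\nu A_1$. It is a basis for $U$ as a left module and as a right module, and $ae=e\nu(a)$ for all $a\in A$.
\item $\phi\in\Aut(A\otimes A)$ is the flip, and $g=(\nu\otimes\id)\phi$. Thus $g(a\otimes b)=\nu(b)\otimes a$ and $g^2=\nu\otimes\nu$.
\item $f_*$ is the map on cohomology induced by an automorphism $f$.
\item $\hdet:\Aut(A)\to A^\times$ is given by $\s_*e=\hdet(\s)^{-1}e$ (Definition \ref{de.hdet}).
\item $\sfu\in H^d\big(A\otimes A,(A\otimes A)g\big)$ is the class that restricts to $e$ (Proposition \ref{prop.u}).
\end{enumerate}

\subsection{Results I}
Our first theorem contains both conjectures.

\begin{theorem} \textnormal{(Theorem \ref{thm.gor}, Corollary \ref{cor.conj})}
\label{thm.intro1}
Let $A$ be a countably generated connected graded algebra satisfying the Gorenstein condition. Then $A$ has a graded Nakayama automorphism $\nu$, and
$$\hdet(\nu)=1.$$
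In particular, this holds for every noetherian AS-Gorenstein algebra and for every AS-regular algebra.
\end{theorem}

Nothing is assumed about injective dimension or about the degrees of the generators. The definition of AS-Gorenstein in \cite{RRZ2} requires $\dim_k A_n<\infty$ for all $n$, so Theorem \ref{thm.intro1} applies to every algebra that is AS-Gorenstein in that sense.

Stephenson and Zhang proved the next result for algebras of finite global dimension \cite[Prop. 3.1]{SZ}.

\begin{theorem} \textnormal{(Theorem \ref{thm.finite})}
If $A$ is as in Theorem \ref{thm.intro1}, then $\dim_k\Tor_i^A(k,k)<\infty$ for all $i$. In particular, $A$ is finitely presented.
\end{theorem}

\subsection{Results II}
We now drop the grading and use the notation in \S\ref{ssect.notn}.

\begin{theorem} \textnormal{(Theorem \ref{thm.main}, Proposition \ref{prop.F})}
\label{thm.intro3}
Suppose that $A$ is countably generated, or that $A$ has a resolution, possibly infinite, by finitely generated projective bimodules. Then
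$$\big((\nu\otimes\id)\phi\big)_*\sfu=(-1)^d\,\sfu\qquad\text{and}\qquad\hdet(\nu)=1.$$
\end{theorem}

The next result needs no finiteness hypothesis. It is due to Su\'arez-\'Alvarez for Frobenius algebras \cite{SA}. For twisted Calabi-Yau algebras see \cite{GK}.

\begin{theorem} \textnormal{(Theorem \ref{thm.HH})}
The Nakayama automorphism acts trivially on $H^*(A,A)$.
\end{theorem}

The following was proved for twisted Calabi-Yau algebras in \cite[Thm. 1.1]{GK}.

\begin{theorem} \textnormal{(Theorem \ref{thm.untwist})}
Under the hypotheses of Theorem \ref{thm.intro3}, the identity is a Nakayama automorphism of $A[t^{\pm1};\nu]$.
\end{theorem}

We do not know whether Theorems \ref{thm.intro1} and \ref{thm.intro3} hold for all uncountably generated algebras. We also do not decide whether the perfect complexes required in \cite{RRZ2} always exist, since our proof does not use them.

\subsection{Methods}
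An $m$-Koszul AS-regular algebra is determined by a twisted superpotential $\sfw\in A_1^{\otimes\ell}$. Mori and Smith prove that
$$\s^{\otimes\ell}(\sfw)=\hdet(\s)\sfw,$$
and that $\sfw$ is invariant, up to sign, under cyclic permutation followed by $\nu$ in the first factor \cite[Thms. 3.3, 4.4]{MS}. These two statements are our model. We prove their analogues for $\sfu$, with two tensor factors in place of $\ell$.

\subsubsection{Three copies of $A$}
Placing $\sfu$ in positions $i$ and $j$ of $A^{\otimes3}$ gives a class $\sfu_{ij}$. The product on twisted Hochschild cohomology is braided commutative, and three uses of this fact give
$$\sfu_{12}\cdot\sfu_{13}\;=\;(-1)^d\,\sfu_{23}\cdot\sfu_{12}\;=\;\sfu_{13}\cdot\sfu_{23}\;=\;(-1)^d\,(g_*\sfu)_{12}\cdot\sfu_{13}.$$
We show that $\sfu_{13}$ can be cancelled. Hence $g_*\sfu=(-1)^d\sfu$, and so $g^2=\nu\otimes\nu$ fixes $\sfu$.

When $d=0$ these relations are a form of the equation $R^{12}R^{23}=R^{23}R^{13}=R^{13}R^{12}$ for the Casimir element of a Frobenius algebra \cite{CIM}. The symmetry of $\sfu$ is a twisted, non-smooth counterpart of Van den Bergh's theorem that the duality isomorphism of a Calabi-Yau algebra is automatically self-dual \cite[Appendix C]{V2}.

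\section{Preliminaries}

\subsection{Twisted Hochschild cohomology}
In this subsection $B$ is any algebra and $f,g,h$ are any automorphisms of $B$. We work in the skew group algebra $B\rtimes\Aut(B)$, where $gb=g(b)g$. Each subspace $Bg$ is an invertible $B$-bimodule, and multiplication identifies $Bg\otimes_BBh$ with $Bgh$. Put
$$H^p_g(B)\;:=\;H^p(B,Bg)\;=\;\Ext^p_{B^e}(B,Bg).$$

If $\beta$ is an Ext class of $B$-bimodules, we write $g\beta$ and $\beta g$ for its images under the exact autoequivalences $Bg\otimes_B-$ and $-\otimes_BBg$. The product of $\alpha\in H^p_g(B)$ and $\beta\in H^q_h(B)$ is the Yoneda composite
\begin{equation}
\label{eq.product}
\alpha\cdot\beta\;:=\;(g\beta)\circ\alpha\;=\;(-1)^{pq}(\alpha h)\circ\beta\;\in\;H^{p+q}_{gh}(B).
\end{equation}
The second equality is the interchange law for $\otimes_B^{\rm L}$, namely
$$(1\otimes\beta)\circ(\alpha\otimes1)=(-1)^{pq}(\alpha\otimes1)\circ(1\otimes\beta).$$

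Transport of structure along $f$ gives a map $f_*:H^p_g(B)\to H^p_{fgf^{-1}}(B)$. On Hochschild cochains it is
$$(f_*c)(b_1,\ldots,b_p)=f\,c\big(f^{-1}(b_1),\ldots,f^{-1}(b_p)\big)\,f^{-1},$$
so $(fh)_*=f_*h_*$. The functor that twists both actions on a bimodule by $f^{-1}$ is isomorphic to $Bf\otimes_B-\otimes_BBf^{-1}$, via $m\mapsto f\otimes m\otimes f^{-1}$. Hence $f_*\beta=f\beta f^{-1}$.

The next lemma is known; see \cite[Prop. 2.8]{Sh} and \cite[Thm. 2.7]{HLL}. We include a proof to make clear that it needs no hypothesis on $B$, $g$, or $h$.

\begin{lemma}
\label{lem.braid}
If $\alpha\in H^p_g(B)$ and $\beta\in H^q_h(B)$, then $\alpha\cdot\beta=(-1)^{pq}(g_*\beta)\cdot\alpha$.
\end{lemma}

\begin{proof}
By the second expression in (\ref{eq.product}),
$$(-1)^{pq}(g_*\beta)\cdot\alpha=\big((g_*\beta)g\big)\circ\alpha=(g\beta)\circ\alpha=\alpha\cdot\beta.$$
\end{proof}

\subsection{Restriction to a tensor factor}
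Let $C$ and $A$ be algebras and let $B=C\otimes A$. The exact functor $-\otimes A$, from $C$-bimodules to $B$-bimodules, sends $y\in H^p_\gamma(C)$ to a class $y\otimes1\in H^p_{\gamma\otimes\id}(B)$. This construction is compatible with isomorphisms of $C$ and of $A$, so
\begin{equation}
\label{eq.ext}
(f\otimes f')_*(y\otimes1)=(f_*y)\otimes1\qquad\text{for all $f\in\Aut(C)$ and $f'\in\Aut(A)$.}
\end{equation}

We view a $B$-bimodule $N$ as an $A$-bimodule through $A=1\otimes A\subseteq B$. Each $H^i(A,N)$ is then a $C$-bimodule, and there is a restriction map $\res:H^i(B,N)\to H^i(A,N)$.

\begin{lemma}
\label{lem.cancel}
Let $h\in\Aut(B)$ and suppose that $H^i(A,Bh)=0$ for all $i\ne d$.
\begin{enumerate}
\item The map $\res:H^d_h(B)\to H^d(A,Bh)$ is injective. Its image consists of the elements that commute with $C$.
\item Let $\xi\in H^d_h(B)$ be such that $\res(\xi)$ is a basis for $H^d(A,Bh)$ as a left $C$-module. Then the map
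$$H^p_\gamma(C)\longrightarrow H^{p+d}_{(\gamma\otimes\id)h}(B),\qquad y\mapsto(y\otimes1)\cdot\xi,$$
is bijective for all $p$ and all $\gamma\in\Aut(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On derived categories, $-\otimes A$ is left adjoint to $\RHom_{A^e}(A,-)$. By hypothesis $\RHom_{A^e}(A,Bh)\cong H^d(A,Bh)[-d]$. So there are isomorphisms
\begin{equation}
\label{eq.adj}
\Ext^{p+d}_{B^e}(M\otimes A,Bh)\;\cong\;\Ext^p_{C^e}\big(M,H^d(A,Bh)\big),
\end{equation}
natural for $M$ in the derived category of $C$-bimodules. When $M=C$ and $p=0$, a class $\xi$ corresponds to the bimodule map $C\to H^d(A,Bh)$ that sends $1$ to $\res(\xi)$. This proves (1).

In (2), that bimodule map is an isomorphism. By the naturality of (\ref{eq.adj}), the map
$$\Ext^p_{C^e}(M,C)\longrightarrow\Ext^{p+d}_{B^e}(M\otimes A,Bh),\qquad x\mapsto\xi\circ(x\otimes1),$$
is therefore bijective for every $M$. Take $M=C\gamma^{-1}$ and $x=\gamma^{-1}y$. The autoequivalence $B(\gamma\otimes\id)\otimes_B-$ carries $\xi\circ(x\otimes1)$ to $(y\otimes1)\cdot\xi$, and (2) follows.
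\end{proof}

\subsection{Towers}
\label{ssect.towers}
Let $P$ be a free resolution of a module over an algebra $R$, and suppose that $P$ has a countable basis. Then $P$ is the union of a chain of subcomplexes $P^{(0)}\subseteq P^{(1)}\subseteq\cdots$, each spanned by finitely many basis elements. For an $R$-module $N$ put $T^i_n(N)=H^i\Hom_R(P^{(n)},N)$. The Milnor sequence \cite[Thm. 3.5.8]{W} is
\begin{equation}
\label{eq.milnor}
0\to\limone T^{i-1}_n(N)\to H^i\Hom_R(P,N)\to\varprojlim T^i_n(N)\to0.
\end{equation}

A tower $T_0\leftarrow T_1\leftarrow\cdots$ is {\sf Mittag-Leffler} if, for each $m$, the image of $T_n\to T_m$ is the same subspace $S_m$ for all $n\gg m$. In that case $\limone T_n=0$, the maps $S_{m+1}\to S_m$ are surjective, and $\varprojlim T_n=\varprojlim S_m$. The next lemma is a linear version of an argument of Gray \cite{G}. ``Countable'' includes finite.

\begin{lemma}
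\label{lem.tower}
Let $(T_n)$ be a tower of vector spaces. Suppose that every $T_n$, and also $\varprojlim T_n$ and $\limone T_n$, have countable dimension. Then $(T_n)$ is Mittag-Leffler, and $\varprojlim T_n\to S_m$ is bijective for $m\gg0$.
\end{lemma}

\begin{proof}
We use twice the fact that a product of infinitely many non-zero vector spaces has uncountable dimension.

Fix $m$, and for $n\ge m$ let $F_n$ be the image of $T_n\to T_m$. Then $\limone F_n$ is a quotient of $\limone T_n$. The exact sequence
$$T_m\to\varprojlim(T_m/F_n)\to\limone F_n$$
shows that $\varprojlim(T_m/F_n)\cong\prod_{n\ge m}F_n/F_{n+1}$ has countable dimension. Hence $F_n=F_{n+1}$ for $n\gg0$, and the tower is Mittag-Leffler.

Now $\varprojlim T_n\cong S_0\times\prod_m\ker(S_{m+1}\to S_m)$, so all but finitely many of these kernels vanish.
\end{proof}

\subsection{Free coefficients}
The only finiteness property of an algebra $A$ that we need in \S\ref{sect.nak} is the following.
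\begin{itemize}
\item[(F)] The natural map $H^i(A,A\otimes A)\otimes W\to H^i\big(A,(A\otimes A)\otimes W\big)$ is bijective for every $i$ and every vector space $W$.
\end{itemize}

\begin{proposition}
\label{prop.F}
An algebra $A$ satisfying (\ref{eq.nak}) has property {\rm (F)} in each of the following cases:
\begin{enumerate}
\item $A$ has a resolution by finitely generated projective bimodules;
\item $A$ is countably generated.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1), $H^i(A,-)$ commutes with direct sums.

In case (2), $R=A^e$ has countable dimension, so $A$ has a free $R$-resolution $P$ with a countable basis. The spaces $T^i_n=T^i_n(R)$ have countable dimension. By (\ref{eq.nak}) and (\ref{eq.milnor}), so do $\varprojlim T^i_n$ and $\limone T^i_n$. Thus Lemma \ref{lem.tower} applies to $(T^i_n)_n$ for every $i$.

Since $P^{(n)}$ is finitely generated, $T^i_n(R\otimes W)=T^i_n\otimes W$. This tower is Mittag-Leffler with stable images $S_m\otimes W$. So its $\limone$ is zero and its limit is $(\varprojlim T^i_n)\otimes W$. Property (F) follows from (\ref{eq.milnor}).
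\end{proof}

\section{Homological Determinants}
\label{sect.hdet}

An automorphism $\s$ of $A$ acts on $A\otimes A$ as $\s\otimes\s$, and hence acts on $U$ by transport of structure. The resulting bijection satisfies
\begin{equation}
\label{eq.semilinear}
\s_*(aub)=\s(a)\,\s_*(u)\,\s(b).
\end{equation}
In particular, $\s_*e$ is again a basis for $U$ as a left module.

\begin{definition}
\label{de.hdet}
The {\sf homological determinant} of $\s\in\Aut(A)$, relative to $e$, is the unit $\hdet(\s)$ of $A$ such that $\s_*e=\hdet(\s)^{-1}e$.
\end{definition}

Invariants of this kind, with values in $A$, appear as weak homological determinants in \cite{LM} and as Nakayama Jacobians in \cite{SA}. Proposition \ref{prop.compare} shows that Definition \ref{de.hdet} agrees with \cite{JZ} in the connected graded case.

\subsection{The class $\sfu$}
Let $B=A\otimes A$. We identify $A\otimes A$ with $Bg$ by the linear bijection
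$$\iota(x\otimes y)\;:=\;(1\otimes x)\,g\,(1\otimes y)\;=\;(\nu(y)\otimes x)g.$$
For $a,b\in A$ we have
\begin{align*}
(1\otimes a)\,\iota(x\otimes y)\,(1\otimes b)&=\iota(ax\otimes yb),\\
(a\otimes1)\,\iota(x\otimes y)\,(b\otimes1)&=\iota\big(xb\otimes\nu^{-1}(a)y\big).
\end{align*}
By the first formula, the cohomology of $Bg$ over the second factor of $B$ is
\begin{equation}
\label{eq.HBg}
H^i(A,Bg)=\begin{cases}U&\text{if $i=d$,}\\0&\text{if $i\ne d$.}\end{cases}
\end{equation}
By the second formula, the first factor of $B$ acts on this copy of $U$ by $u\mapsto\nu^{-1}(a)ub$.

\begin{proposition}
\label{prop.u}
There is a unique $\sfu\in H^d_g(A\otimes A)$ such that $\res(\sfu)=e$. Moreover, $\res(\sfu)$ is a basis for $H^d(A,Bg)$ as a left module over the first factor of $B$.
\end{proposition}

\begin{proof}
Since $\nu^{-1}(a)e=ea$, the element $e$ commutes with the first factor. So Lemma \ref{lem.cancel}(1) gives $\sfu$. The last assertion holds because $a\mapsto\nu^{-1}(a)e$ is a bijection $A\to U$.
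\end{proof}

The next result plays the role of \cite[Thm. 3.3]{MS}.

\begin{proposition}
\label{prop.hdet}
Let $\s\in\Aut(A)$ and $\lambda\in k^\times$. Then $\hdet(\s)=\lambda$ if and only if $\s\nu=\nu\s$ and
$$(\s\otimes\s)_*\sfu=\lambda^{-1}\sfu.$$
\end{proposition}

\begin{proof}
Suppose that $\s_*e=\lambda^{-1}e$. Applying $\s_*$ to $ae=e\nu(a)$ and using (\ref{eq.semilinear}) gives $\s(a)e=e\,\s\nu(a)$. Hence $\nu\s=\s\nu$.

We may therefore assume that $\s$ commutes with $\nu$. Then $\s\otimes\s$ commutes with $g$, and $\iota$ identifies conjugation by $\s\otimes\s$ on $Bg$ with the map $\s\otimes\s$ on $A\otimes A$. Consequently
$$\res\big((\s\otimes\s)_*\sfu\big)=\s_*e.$$
The result follows because $\res$ is injective.
\end{proof}

\section{Nakayama Automorphisms}
\label{sect.nak}

\subsection{}
We now prove the main theorem.

\begin{theorem}
\label{thm.main}
If $A$ has a Nakayama automorphism and has property {\rm (F)}, then
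$$g_*\sfu=(-1)^d\,\sfu\qquad\text{and}\qquad\hdet(\nu)=1.$$
\end{theorem}

\begin{proof}
Write $(a,b,c)$ for $a\otimes b\otimes c$. Define automorphisms of $A^{\otimes3}$ by
$$\pi_{12}(a,b,c)=(a,b,c),\qquad\pi_{13}(a,b,c)=(a,c,b),\qquad\pi_{23}(a,b,c)=(c,a,b),$$
and put $g_{ij}=\pi_{ij}(g\otimes\id)\pi_{ij}^{-1}$. Explicitly,
\begin{align*}
g_{12}(a,b,c)&=(\nu(b),a,c),\\
g_{13}(a,b,c)&=(\nu(c),b,a),\\
g_{23}(a,b,c)&=(a,\nu(c),b).
\end{align*}
For $y\in H^d_g(A\otimes A)$ put
$$y_{ij}\;:=\;(\pi_{ij})_*(y\otimes1)\;\in\;H^d_{g_{ij}}(A^{\otimes3}).$$

Evaluation on $(a,b,c)$ verifies the identities in the left column below. By (\ref{eq.ext}), they imply those in the right column:
\begin{align*}
g_{12}\pi_{13}&=\pi_{23}(\id\otimes\id\otimes\nu), & (g_{12})_*\sfu_{13}&=\sfu_{23},\\
g_{23}\pi_{12}&=\pi_{13}(\id\otimes\id\otimes\nu), & (g_{23})_*\sfu_{12}&=\sfu_{13},\\
g_{13}\pi_{23}&=g\otimes\id, & (g_{13})_*\sfu_{23}&=(g_*\sfu)_{12}.
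\end{align*}
Since $(-1)^{d^2}=(-1)^d$, Lemma \ref{lem.braid} now gives
\begin{align*}
\sfu_{12}\cdot\sfu_{13}&=(-1)^d\,\sfu_{23}\cdot\sfu_{12},\\
\sfu_{23}\cdot\sfu_{12}&=(-1)^d\,\sfu_{13}\cdot\sfu_{23},\\
\sfu_{13}\cdot\sfu_{23}&=(-1)^d\,(g_*\sfu)_{12}\cdot\sfu_{13}.
\end{align*}
Therefore
\begin{equation}
\label{eq.key}
\big(\sfu-(-1)^dg_*\sfu\big)_{12}\cdot\sfu_{13}=0.
\end{equation}

To cancel $\sfu_{13}$, we apply Lemma \ref{lem.cancel}(2) to $A^{\otimes3}=C\otimes A$, where $C$ consists of the first two factors, with $h=g_{13}$ and $\xi=\sfu_{13}$. Let us check its hypotheses. The bimodule $A^{\otimes3}g_{13}$ is the tensor product of $(A\otimes A)g$, in positions $1$ and $3$, with $W=A$, in position $2$. The third factor of $A^{\otimes3}$ does not act on $W$. By (F) and (\ref{eq.HBg}), the cohomology over the third factor is
$$H^i(A,A^{\otimes3}g_{13})=\begin{cases}U\otimes W&\text{if $i=d$,}\\0&\text{if $i\ne d$.}\end{cases}$$
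Here the first factor acts on $U$ as in \S\ref{sect.hdet}, the second factor acts on $W$ by multiplication, and $\res(\sfu_{13})=e\otimes1$. By Proposition \ref{prop.u}, $e\otimes1$ is a basis for $U\otimes W$ as a left $C$-module.

The map $y\mapsto y_{12}\cdot\sfu_{13}$ is therefore injective on $H^d_g(C)$, and (\ref{eq.key}) gives $g_*\sfu=(-1)^d\sfu$. Applying $g_*$ again gives $(\nu\otimes\nu)_*\sfu=\sfu$. By Proposition \ref{prop.hdet}, $\hdet(\nu)=1$.
\end{proof}

\begin{remark}
Replacing $e$ by another generator changes $\nu$ by an inner automorphism. The theorem holds for every choice of $e$, with $\nu$ and $\hdet$ both taken relative to that choice.
\end{remark}

\subsection{}
A similar calculation in $A\otimes A$ determines the action of $\nu$ on twisted Hochschild cohomology. Property (F) is not needed here.

\begin{theorem}
\label{thm.HH}
Let $A$ have a Nakayama automorphism, and let $\tau\in\Aut(A)$ be such that $\hdet(\tau)\in k^\times$. Then
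$$\nu_*\zeta=\hdet(\tau)\,\tau_*\zeta\qquad\text{for all $\zeta\in H^*(A,A\tau)$.}$$
In particular, $\nu$ acts trivially on $H^*(A,A)$.
\end{theorem}

\begin{proof}
For $\zeta\in H^p_\tau(A)$ put $\zeta_1=\zeta\otimes1$ and $\zeta_2=\phi_*\zeta_1$. Let $\tau_1=\tau\otimes\id$ and $\eta=\tau_*\zeta\in H^p_\tau(A)$. We have
$$\tau_1g\tau_1^{-1}=\phi(\tau^{-1}\otimes\tau\nu)\qquad\text{and}\qquad g\phi=\nu\otimes\id.$$
By (\ref{eq.ext}), $(\tau_1g\tau_1^{-1})_*\eta_1=\zeta_2$ and $g_*\zeta_2=(\nu_*\zeta)_1$. In the following calculation the fourth equality is Proposition \ref{prop.hdet} and the others are Lemma \ref{lem.braid}:
\begin{align*}
\eta_1\cdot\sfu&=(-1)^{pd}\,\big((\tau_1)_*\sfu\big)\cdot\eta_1\\
&=\zeta_2\cdot\big((\tau_1)_*\sfu\big)\\
&=(-1)^{pd}\,\big((\tau\otimes\tau)_*\sfu\big)\cdot\zeta_2\\
&=(-1)^{pd}\hdet(\tau)^{-1}\,\sfu\cdot\zeta_2\\
&=\hdet(\tau)^{-1}(\nu_*\zeta)_1\cdot\sfu.
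\end{align*}
By Proposition \ref{prop.u}, Lemma \ref{lem.cancel}(2) applies with $C=A$ and $\xi=\sfu$. Hence $\eta=\hdet(\tau)^{-1}\nu_*\zeta$.
\end{proof}

The case $p=0$ is a formula for normal elements, which may be zero-divisors (cf. \cite[\S7]{RRZ}).

\begin{corollary}
\label{cor.normal}
Let $\tau$ be as in Theorem \ref{thm.HH}. If $z\in A$ satisfies $az=z\tau(a)$ for all $a\in A$, then $\nu(z)=\hdet(\tau)\tau(z)$.
\end{corollary}

\begin{proof}
Take $\zeta=z\tau\in H^0(A,A\tau)$.
\end{proof}

\begin{example}
Let $A=k[x]/(x^2)$, so that $d=0$ and $\nu=\id$. We may take $e=x\otimes1+1\otimes x$. If $\tau(x)=qx$ with $q\in k^\times$, then $\hdet(\tau)=q^{-1}$. The element $z=x$ satisfies $az=z\tau(a)$, and Corollary \ref{cor.normal} reads $x=q^{-1}\cdot qx$.

Thus $\tau$ need not act trivially on $H^*(A,A\tau)$. It always acts trivially on the corresponding Hochschild \emph{homology}, which is the fact used in \cite{GK}. So the invariance of $\sfu\in H^d_g(A\otimes A)$ under $g^2$ cannot be deduced from a cohomological version of that fact.
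\end{example}

\subsection{}
Let $R=A[t^{\pm1};\nu]$ be the skew Laurent ring in which $ta=\nu(a)t$.

\begin{theorem}
\label{thm.untwist}
If $A$ has a Nakayama automorphism and has property {\rm (F)}, then $H^i(R,R\otimes R)=0$ for $i\ne d+1$, and $H^{d+1}(R,R\otimes R)\cong R$ as $R$-bimodules.
\end{theorem}

\begin{proof}
There is an exact sequence of $R$-bimodules
$$0\to R\otimes_AR\xrightarrow{\;\theta-1\;}R\otimes_AR\to R\to0,\qquad\theta(r\otimes r')=rt\otimes t^{-1}r'.$$
Since $R^e$ is free over $A^e$, we have $\Ext^i_{R^e}(R\otimes_AR,N)=H^i(A,N)$ for every $R$-bimodule $N$. The map $\theta^*$ induced by $\theta$ is transport of structure along $\nu$ on $A$ and $n\mapsto tnt^{-1}$ on $N$. Indeed, these are two endomorphisms of a universal $\delta$-functor that agree for $i=0$.

Take $N=R\otimes R=\bigoplus_{m,n}At^n\otimes t^mA$. By (F), $H^i(A,N)=0$ for $i\ne d$, and
$$H^d(A,N)=\bigoplus_{m,n\in\mathbb{Z}}t^m\,U\,t^n,$$
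where $R$ acts by the inner action. For $x,y\in A$ we have
$$txt^n\otimes t^myt^{-1}=\nu(x)t^{n+1}\otimes t^{m-1}\nu(y).$$
Hence $\theta^*(t^mut^n)=t^{m-1}\nu_*(u)t^{n+1}$. It follows that $\theta^*-1$ is injective, and that $\bigoplus_nUt^n$ maps isomorphically onto its cokernel.

By the long exact sequence, $H^i(R,R\otimes R)$ vanishes for $i\ne d+1$ and is this cokernel for $i=d+1$. The cokernel is a free right $R$-module with basis $e$, and in it $ae=e\nu(a)$ and $te=\nu_*(e)t$. By Theorem \ref{thm.main}, $\nu_*e=e$. So the basis $et$ commutes with $A$ and with $t$.
\end{proof}

\section{AS-Gorenstein Algebras}
\label{sect.gor}

In this section $A$ is a countably generated connected graded algebra satisfying (\ref{eq.gor}). We do not assume (\ref{eq.nak}). Modules are graded, and $\uHom$ and $\uExt$ denote the direct sums of the spaces of homogeneous maps and extensions of all degrees. Inverse limits are taken degree by degree. We write $M'=\bigoplus_n\Hom_k(M_{-n},k)$ for the Matlis dual. Thus $\uHom_A(M,A')=M'$, and $k=A'_0$ is a submodule of $A'$. The hypotheses are symmetric, so every result below also applies to $A^\circ$.

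A noetherian connected graded algebra is locally finite and has finite dimensional $\Tor_i^A(k,k)$. A reader interested only in that case may omit Proposition \ref{prop.locfin} and the proof of Theorem \ref{thm.finite}.

\subsection{}
A module $M$ is {\sf bounded above} if $M_n=0$ for $n\gg0$. For example, $A'$ is bounded above.

\begin{lemma}
\label{lem.dual}
There is a class $e\in\uExt^d_A(A',A)$ of degree $-\ell$ whose restriction to $k$ is non-zero. If $M$ is a left module that is bounded above, then $\uExt^i_A(M,A)=0$ for $i\ne d$, and the map
\begin{equation}
\label{eq.dual}
\uHom_A(M,A')(\ell)\longrightarrow\uExt^d_A(M,A),\qquad f\mapsto e\circ f,
\end{equation}
is bijective.
\end{lemma}

\begin{proof}
We prove the vanishing in three steps. A module concentrated in one degree is a direct sum of copies of a shift of $k$, so the vanishing holds for it. By induction it holds for modules concentrated in finitely many degrees, and $\uExt^d_A(-,A)$ is exact on these. Finally, if $M$ is bounded above, it is the union of the submodules $M_{\ge-n}$, and the tower $\uExt^d_A(M_{\ge-n},A)$ has surjective maps. The Milnor sequence gives the vanishing for $M$, and also gives
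$$\uExt^d_A(M,A)=\varprojlim\uExt^d_A(M_{\ge-n},A).$$

Taking $M=A'$ shows that $\uExt^d_A(A',A)\to\uExt^d_A(k,A)$ is surjective, so $e$ exists. The natural map (\ref{eq.dual}) is bijective for $M=k$. The same three steps show that it is bijective whenever $M$ is bounded above.
\end{proof}

Let $Q$ be the cone of $e:A'(\ell)[-d]\to A$ in the derived category of graded left $A$-modules.

\begin{proposition}
\label{prop.locfin}
We have $k\otimes^{\rm L}_AQ=0$, and $\dim_kA_n<\infty$ for all $n$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}
\label{eq.double}
\uExt^*_A(k,A''/A)=0.
\end{equation}
Apply \S\ref{ssect.towers}, one internal degree at a time, to a graded free resolution of $k$ with a countable homogeneous basis. By (\ref{eq.gor}), (\ref{eq.milnor}), and Lemma \ref{lem.tower}, each homogeneous component of the tower $T^i_n(A)$ is Mittag-Leffler with finite dimensional stable images. Since $P^{(n)}$ is finitely generated, $T^i_n(A'')=T^i_n(A)''$. Double duality is exact and fixes finite dimensional spaces. So the components of $T^i_n(A'')$ are Mittag-Leffler with the same stable images. By (\ref{eq.milnor}), the map $\uExt^i_A(k,A)\to\uExt^i_A(k,A'')$ is bijective for all $i$. This proves (\ref{eq.double}).

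By the three steps in the proof of Lemma \ref{lem.dual}, $\uExt^*_A(A',A''/A)=0$. The same statements hold over $A^\circ$. Using them, and Lemma \ref{lem.dual} for $A^\circ$, we obtain
\begin{align*}
\uExt^d_A(A',A)&\cong\uExt^d_A(A',A'')\cong\Tor_d^A(A',A')'\\
&\cong\uExt^d_{A^\circ}(A',A'')\cong\uExt^d_{A^\circ}(A',A)\cong A''(\ell).
\end{align*}
These are isomorphisms of right $A$-modules. On the first two terms the action comes from the right action on the second argument. On the next three it comes from the left action on the first argument. On $A''$ it is the usual action.

Now apply $\uRHom_A(-,A)$ to $e:A'(\ell)[-d]\to A$. We get a map of graded right modules $A\to A''$ that is non-zero on $1$. Since $A''_0=k$, this map is a non-zero multiple of the canonical inclusion. Therefore
\begin{equation}
\label{eq.QA}
\uRHom_A(Q,A)\cong(A''/A)[-1]
\end{equation}
in the derived category of right modules. By (\ref{eq.double}) for $A^\circ$, and by (\ref{eq.gor}),
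\begin{align*}
0=\uRHom_{A^\circ}\big(k,\uRHom_A(Q,A)\big)&\cong\uRHom_A\big(Q,\uRHom_{A^\circ}(k,A)\big)\\
&\cong(k\otimes_A^{\rm L}Q)'(\ell)[-d].
\end{align*}
Hence $k\otimes^{\rm L}_AQ=0$.

It follows that $\uRHom_A(Q,N)=0$ whenever $\fm N=0$. By induction this also holds for $N=A/A_{\ge n}$. By the Milnor sequence it holds for $N=A=\varprojlim A/A_{\ge n}$. Now (\ref{eq.QA}) gives $A''=A$, so every $A_n$ is finite dimensional.
\end{proof}

\subsection{}
The next result reconciles the definitions in \S\ref{ssect.notn} with those that use the local cohomology module $H^d_\fm(A)=\varinjlim\uExt^d_A(A/A_{\ge n},A)$. For noetherian algebras, parts (1) and (2) are well known; see \cite{V1} and \cite[Lem. 3.5]{RRZ}.

\begin{proposition}
\label{prop.compare}
There is a graded automorphism $\nu$ of $A$ with the following properties.
\begin{enumerate}
\item $\uExt^i_{A^e}(A,A^e)=0$ for $i\ne d$, and $U:=\uExt^d_{A^e}(A,A^e)\cong{}_\nu A_1(\ell)$ with generator $e$.
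\item $H^d_\fm(A)'\cong{}_{\nu^{-1}}A_1(-\ell)$.
\item If $\s$ is a graded automorphism of $A$, then $\s_*e=\hdet(\s)^{-1}e$, where $\hdet$ is the homological determinant of J\o rgensen and Zhang.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $A$ is locally finite, the map
$$A\otimes A\to\uHom_k(A',A),\qquad x\otimes y\mapsto\big(\lambda\mapsto\lambda(y)x\big),$$
is bijective. It is a bimodule map for the outer action, so it induces isomorphisms
$$\uExt^i_{A^e}(A,A^e)\cong\uExt^i_{A^e}\big(A,\uHom_k(A',A)\big)\cong\uExt^i_A(A',A).$$
These groups vanish for $i\ne d$, and we may regard $e$ as an element of $U$. Under this identification $aub=r_b\circ u\circ r_a$, where $r_a$ is right multiplication by $a$ on $A'$ and $r_b$ is right multiplication by $b$ on $A$.

The map $a\mapsto r_a$ is a bijection from $A$ to $\uHom_A(A',A')=A''$. By (\ref{eq.dual}), $e$ is a basis for $U$ as a left module. In particular $U_{-\ell}=ke$. The same argument for $A^\circ$ shows that $U$ is a free right module on one generator of degree $-\ell$, which we may take to be $e$. Hence $ae=e\nu(a)$ defines a graded automorphism $\nu$, and (1) holds.

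(2) Take $M=A/A_{\ge n}$ in (\ref{eq.dual}) and pass to the direct limit. This gives an isomorphism of left modules $\psi:A'(\ell)\to H^d_\fm(A)$. Since $e\circ r_a=r_{\nu(a)}\circ e$, we have $\psi(\lambda a)=\psi(\lambda)\nu(a)$. Now take Matlis duals.

(3) By the definition in \cite{JZ}, $\psi$ identifies the action of $\s$ on $H^d_\fm(A)$ with $\hdet(\s)^{-1}(\s^{-1})'$. Thus $\hdet(\s)^{-1}$ is the scalar by which $\s$ acts on the top-degree component
$$\psi(A'_0)=\uExt^d_A(k,A).$$
The restriction map $U=\uExt^d_A(A',A)\to\uExt^d_A(k,A)$ commutes with the action of $\s$ and is bijective in degree $-\ell$. So $\s$ acts on $e$ by the same scalar.
\end{proof}

\subsection{}
It remains to prove finiteness, which also lets us pass from graded to ungraded Ext. The last step of the next proof is in the spirit of Brown's finiteness criterion \cite{B}.

\begin{theorem}
\label{thm.finite}
For all $i$, $\dim_k\Tor_i^A(k,k)<\infty$.
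\end{theorem}

\begin{proof}
Let $M$ be the bimodule $A'(\ell)$ with its right action twisted by $\nu^{-1}$. By Lemma \ref{lem.dual}, the spectral sequence
$$\uExt^p_{A^e}\big(A,\uExt^q_A(M,A)\big)\;\Longrightarrow\;\uExt^{p+q}_{A^e}(M,A)$$
is concentrated in the row $q=d$. So forgetting the right action identifies $\uExt^d_{A^e}(M,A)$ with the elements of $\uExt^d_A(M,A)$ that commute with $A$. The class $e$ is such an element, because $\nu^{-1}(a)e=ea$ in $U$. Thus $e$ lifts to a morphism in the derived category of bimodules. We represent the lift by a chain map $\varepsilon:\Gamma\to A$, where $\Gamma$ is a graded free bimodule resolution of $M[-d]$.

Let $(P,\partial)$ be the minimal graded free resolution of the right module $k$. By Proposition \ref{prop.locfin}, $k\otimes_A^{\rm L}Q=0$. This says that
$$1\otimes\varepsilon:P\otimes_A\Gamma\to P$$
is a quasi-isomorphism of complexes of right modules. Hence there are a chain map $s:P\to P\otimes_A\Gamma$ and a homotopy $h$ between $(1\otimes\varepsilon)s$ and $\id_P$, both preserving the internal degree.

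We show by induction that every $P_i$ is finitely generated, starting from $P_0=A$. Suppose that the subcomplex $X=(P_i\to\cdots\to P_0)$ is finitely generated. Choose a subcomplex $Y\supseteq X$ of $P$, spanned by finitely many homogeneous basis elements, such that
$$s(X)\subseteq Y\otimes_A\Gamma\qquad\text{and}\qquad h(X)\subseteq Y.$$
The map $H_i(X)\to H_i(Y)$ induced by the inclusion then factors through $H_i(Y\otimes_A\Gamma)$. This map is surjective because $X_i=Y_i$.

The complex $Y\otimes_A\Gamma$ is quasi-isomorphic to $Y\otimes_AM[-d]$. The latter vanishes in large internal degrees, because $Y$ is finitely generated and $M$ is bounded above. Hence $H_i(Y)$ is bounded above. It is also a subquotient of $P_i$, which is locally finite and bounded below. So $H_i(Y)$ is finite dimensional, and so is its submodule $\partial P_{i+1}/\partial Y_{i+1}$. Therefore $\partial P_{i+1}$ is finitely generated. By minimality, so is $P_{i+1}$.
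\end{proof}

\begin{theorem}
\label{thm.gor}
Let $A$ be a countably generated connected graded algebra satisfying the Gorenstein condition, and let $\nu$ be as in Proposition \ref{prop.compare}. Then $\nu$ is a Nakayama automorphism of $A$, and
\begin{enumerate}
\item $(\s\otimes\s)_*\sfu=\hdet(\s)^{-1}\sfu$ for every graded automorphism $\s$;
\item $\big((\nu\otimes\id)\phi\big)_*\sfu=(-1)^d\,\sfu$;
\item $\hdet(\nu)=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F$ be the minimal graded free bimodule resolution of $A$. Then $k\otimes_AF$ is the minimal free resolution of the right module $k$. By Theorem \ref{thm.finite}, every $F_i$ is finitely generated. Hence $\Ext^i_{A^e}(A,A^e)=\uExt^i_{A^e}(A,A^e)$.

By Proposition \ref{prop.compare}, $A$ satisfies (\ref{eq.nak}), and the two definitions of $\hdet$ agree on graded automorphisms. By Proposition \ref{prop.F}(1), $A$ has property (F). Now (1) follows from Proposition \ref{prop.hdet}, and (2) and (3) follow from Theorem \ref{thm.main}.
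\end{proof}

\begin{corollary}
\label{cor.conj}
Both \cite[Conj. 6.4]{RRZ} and \cite[Conj. 4.12]{MS} are true: $\hdet(\nu)=1$ for every noetherian AS-Gorenstein algebra and for every AS-regular algebra.
\end{corollary}

\begin{proof}
A noetherian connected graded algebra is finitely generated, so Theorem \ref{thm.gor} applies. Since $\hdet$ is multiplicative on graded automorphisms, we also have $\hdet(\mu_A)=1$ for $\mu_A=\nu^{-1}$.

The definition of AS-regular in \cite{MS} imposes (\ref{eq.gor}) only for left modules. By \cite[Prop. 3.1]{SZ}, the left module $k$ then has a finite resolution by finitely generated free modules. In particular, $A$ is finitely generated. The $A$-dual of that resolution is, up to shifts, a resolution of the right module $k$. Dualizing again gives (\ref{eq.gor}) for right modules. So Theorem \ref{thm.gor} applies in this case too.
\end{proof}

\end{document}
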